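\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{E}

\begin{document}
\title{How Fast Does Demand Reveal Preferences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which a preference over $d$ goods is recovered from choices out of $n$ random budgets. If the consumer has a concave utility, or a demand that is Lipschitz in income, every rationalizing preference measures welfare with error $O(n^{-1/(d+1)})$. For smooth consumers we find the exact limit of the rescaled identified set. It is a ball of Lipschitz functions for a Riemannian metric built from the Slutsky matrix. The same rate is attainable when almost half of the choices are arbitrary mistakes, and its exponent is then minimax optimal. Random binary choices shrink the identified set of a smooth convex preference at the rate $n^{-2/(d+3)+o(1)}$, which is faster in every dimension.
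\end{abstract}
\maketitle

\section{Introduction}

This paper determines the speed at which a consumer's preference is recovered from finitely many observations of demand. As in Chambers, Echenique and Lambert (2021), henceforth CEL, an experimenter called Alice collects choices from a subject called Bob. Our choice problems are those of classical consumer theory. Alice draws $n$ budgets over $d$ goods at random, and Bob picks a bundle from each.

Mas-Colell (1978) showed that, under a Lipschitz condition, the preferences that rationalize such data converge to Bob's. CEL prove the corresponding statement for binary choices. Neither statement tells Alice how much she knows after $n$ observations. CEL also obtain rates, but only for classes of finite VC dimension, which excludes the class of convex and monotone preferences.

We answer the quantitative question in both of the traditions that CEL consider. In the revealed preference model, Bob makes no mistakes. We show that all rationalizing preferences then agree with his on compensating and equivalent variations, up to an error of order $n^{-1/(d+1)}$ (Theorem~\ref{thm:rate}). The only requirement is a Lipschitz condition, which every concave utility satisfies. Kinks, flats and corner solutions are allowed.

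When Bob's preference is smooth, we describe exactly what remains unknown (Theorem~\ref{thm:limit}). Magnified by $n^{1/(d+1)}$, the set of rationalizing preferences converges to a deterministic set, given explicitly in terms of the Slutsky matrix and the density of budgets. In particular, the width of Varian's (1982) welfare bounds is asymptotic to $n^{-1/(d+1)}$ times a constant multiple of a geodesic distance between the two price vectors being compared. So precision $\eta$ takes of the order of $\eta^{-(d+1)}$ observations.

In the statistical model, each choice may be an arbitrary mistake, with a probability bounded below one half. We give an estimator that attains the same rate, and prove that no estimator has a better exponent (Theorem~\ref{thm:noise}).

Finally, we compare the two kinds of data. A choice from a budget reports $d-1$ real numbers, and a binary choice reports one bit. Yet random binary choices shrink the set of convex rationalizations at the faster rate $n^{-2/(d+3)+o(1)}$ (Theorem~\ref{thm:binary}). With two goods, the exponents are $1/3$ for budgets and $2/5$ for pairs.

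Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the main results. Section~\ref{sec:app} applies them to consumer theory, and Section~\ref{sec:binary} treats binary choice. Section~\ref{sec:disc} discusses their scope. The appendices contain the proofs.

\subsection{Related literature.}

Samuelson (1948) proposed to trace an indifference curve by a polygon of revealed comparisons, and Houthakker (1950) extended the method to many goods. Mas-Colell (1977) showed that demand need not identify a continuous convex preference, and that it does under a Lipschitz condition. Building on Afriat (1967), Varian (1982) derived bounds on welfare from finite data; Knoblauch (1992) addressed their tightness. Closest to us are Mas-Colell (1978) and K\"ubler, Malhotra and Polemarchakis (2021). The latter prove that every strict comparison is revealed after finitely many observations. These convergence results come with no rate, and we know of no earlier rate or limit theorem for the identified set.

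A second line of work is statistical. Beigman and Vohra (2006) study the learnability of income-Lipschitz demand functions, and Balcan et al.\ (2014) that of structured utility classes. Their goal is to forecast demand. Hausman and Newey (1995) estimate consumer surplus from a smooth demand regression, and Blundell, Browning and Crawford (2003) tighten the welfare bounds with expansion paths. Ugarte (2022) studies recovery from inconsistent demand data. Chambers, Echenique and Lambert (2023) study the recovery of utility functions from binary choices. More recently, Crawford and Tian (2026) show that revealed preference tests lose content as the number of goods grows, and Quah and Tang (2026) characterize the data that admit a convex rationalization.

Several of our tools are borrowed. We use Bronshtein's (1976) entropy bound and Campanato's (1963) passage from mean oscillation to H\"older continuity. The proof of Theorem~\ref{thm:limit} treats revealed preference as first-passage percolation, using the subadditive method of Hammersley and Welsh (1965) and Hammersley (1974). Variational limits for chains of random points go back to Deuschel and Zeitouni (1995), and a similar parabolic scaling governs convex hull peeling (Calder and Smart, 2020). Our bound on the probability of mistakes is the noise condition of Massart and N\'ed\'elec (2006).

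\section{Model}\label{sec:model}

There are $d\ge2$ goods, and we write $k=d-1$. A \emph{preference} is a complete, transitive and continuous relation $\succeq$ on $X=\R^d_+$ that is monotone: $x\gg y$ implies $x\succ y$. It has a continuous utility function $u$. It is \emph{convex} if its upper contour sets are convex.

The last good is the num\'eraire. For $q\in\R^k_{++}$ let $p(q)=(q,1)$. A \emph{budget} is a pair $b=(q,w)$ with $w>0$. Its budget set is $B(b)=\{x\in X:p(q)\cdot x\le w\}$, and its indirect utility is $V(b)=\max_{B(b)}u$. The \emph{compensation function}
\[
\mu(q;b)=\min\{p(q)\cdot x: u(x)\ge V(b)\}
\]
is the income that, at prices $q$, leaves Bob as well off as he is at $b$. It does not depend on the choice of $u$, and it determines all compensating and equivalent variations. The symbols $u'$, $V'$ and $\mu'$ refer to another preference $\succeq'$.

Fix a closed cube $Q\subset\R^k_{++}$ and a compact interval $W\subset(0,\infty)$, both with nonempty interior. We measure error by
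\[
\rho(\succeq,\succeq')=\sup\{|\mu(q;b)-\mu'(q;b)|: q\in Q,\ b\in Q\times W\}.
\]
Section~\ref{sec:bundles} translates this into a statement about the ranking of bundles. We write
\[
h_n=n^{-1/(d+1)}.
\]
A statement holds \emph{with high probability} if it holds on events whose probability tends to one.

\subsection{Revealed preference models.}

Bob faces budgets $b_i=(q_i,w_i)$, $i=1,\dots,n$, and picks a bundle $x_i$ that is optimal in $B(b_i)$. A preference \emph{rationalizes} the data if each $x_i$ is optimal for it in $B(b_i)$. The set $\RR_n$ of all such preferences is the identified set.

\medskip\noindent\textsc{Assumption 1.} The budgets are drawn independently from a density $f$ on $Q\times(0,\infty)$ that is continuous and strictly positive.
\medskip

\subsection{Statistical preference models.}

Now some observations are \emph{lapses}. The pairs formed by a budget and its lapse indicator are independent and identically distributed. Given the budget, a lapse has probability at most $\ep$, where $0<\ep<1/2$. Outside lapses, $x_i$ is optimal, and we call the observation \emph{correct}. In a lapse, $x_i$ is any affordable bundle. It may depend on all the budgets, all the lapse indicators, and further randomness. Alice does not see which observations are lapses, and she knows neither $f$ nor $\ep$.

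\section{Main results}\label{sec:main}

\subsection{Convergence in revealed preference models.}

By Mas-Colell's (1977) example, some restriction on Bob is needed even with infinite data. Ours is a version of his Lipschitz condition, stated for the compensation function.

\medskip\noindent\textsc{Assumption 2.} Bob's preference is \emph{regular}: for each compact interval $I\subset(0,\infty)$ there is $L_I$ such that
\[
|\mu(q';q,w)-\mu(q';q,w')|\le L_I|w-w'|\qquad(q,q'\in Q;\ w,w'\in I).
\]

Section~\ref{sec:regular} shows that the usual models satisfy it. It is not imposed on the members of $\RR_n$.

\begin{theorem}\label{thm:rate}
Under Assumptions 1 and 2 there are $C,c>0$ such that, for all large $n$, with probability at least $1-\exp(-n^c)$,
\[
\sup_{\succeq'\in\RR_n}\rho(\succeq,\succeq')\le C\,n^{-1/(d+1)}.
\]
The constants depend on Bob only through $L_I$, for one interval $I$ determined by $Q$ and $W$.
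\end{theorem}

The proof is in Appendix~\ref{app:rate}. The exponent has a simple explanation. To compare distant budgets, Alice needs a chain of observed budgets, each of which affords the bundle chosen at the one before. A link that moves prices by $\Delta$ gives away about $\Delta^2$ in welfare. The next budget must therefore be found in a box of volume $\Delta^{k}\Delta^2=\Delta^{d+1}$, which suggests $\Delta\approx h_n$. The chain has $1/\Delta$ links, and so gives away $\Delta$ in total.

For an irregular chain of kinks and flats this explanation does not apply, and the proof of Theorem~\ref{thm:rate} takes another route. For smooth preferences it can be made exact.

\medskip\noindent\textsc{Assumption 3.} Bob's preference is \emph{smooth}. On $\R^d_{++}$ it has a strictly quasiconcave $C^2$ utility with $\nabla u\gg0$, whose Hessian is negative definite on $(\nabla u)^\perp$. Every interior bundle is strictly preferred to every boundary bundle.
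\medskip

We recall the standard consequences (Debreu, 1972). Demand is single valued, interior and $C^1$, and distinct budgets lead to distinct bundles. The function $\mu$ is $C^1$, so the preference is regular. Fix $b=(q_0,w_0)\in Q\times W$, and let
\[
e(q,t)=\mu(q;q_0,t),\qquad \alpha(q)=\partial_te(q,w_0),\qquad S(q)=-\nabla_q^2e(q,w_0).
\]
The function $\partial_te$ is positive, and the matrix $-\nabla^2_qe$ is continuous and positive definite. Here $-S(q)$ is the Slutsky matrix of the first $k$ goods along the indifference surface of $b$. Define a norm on price changes $\xi\in\R^k$ by
\begin{equation}\label{eq:norm}
\|\xi\|_q=\frac1{\alpha(q)}\left(\frac{\sqrt{\det S(q)}}{f(q,\mu(q;b))}\right)^{1/(d+1)}\sqrt{\xi^\top S(q)\,\xi}.
\end{equation}
Let $\dist_b(q,q')$ be the infimum of the lengths, in this norm, of polygonal paths from $q$ to $q'$ in $Q$.

\begin{theorem}\label{thm:limit}
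There is a constant $c_d\in(0,\infty)$, depending only on $d$, with the following property. Under Assumptions 1 and 3, for each $b=(q_0,w_0)\in Q\times W$, the set of functions on $Q$
\[
\left\{n^{1/(d+1)}\,\frac{\mu'(\cdot;b)-\mu(\cdot;b)}{\alpha(\cdot)}:\ {\succeq'}\in\RR_n\right\}
\]
converges in probability to
\[
\LL=\{\psi:\ \psi(q_0)=0,\ \ |\psi(q)-\psi(q')|\le c_d\dist_b(q,q')\text{ for all }q,q'\in Q\},
\]
in the Hausdorff distance induced by the supremum norm. The limit is the same if $\RR_n$ is restricted to preferences with a concave utility.
\end{theorem}

The proof is in Appendix~\ref{app:limit}, where \eqref{eq:cd} defines $c_d$. The theorem shows that the rate in Theorem~\ref{thm:rate} is exact for \emph{every} smooth consumer. It also says which errors the data cannot exclude: asymptotically, they are those whose slope is at most $c_dh_n$ in the metric \eqref{eq:norm}.

\subsection{Convergence in statistical preference models.}\label{sec:estimator}

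With lapses, $\RR_n$ may be empty. We instead score a candidate preference by how closely the data support each of its indifference surfaces.

Let $g=\mu'(\cdot;b)$. If $w_i>g(q_i)$, then $\succeq'$ predicts that $x_i$ is better than anything in $B(b)$. Accordingly, say that observation $i$ \emph{agrees with} $g$ if $p(q)\cdot x_i\ge g(q)$ for all $q\in\R^k_{++}$.

Let $r_n=n^{-2/(2d+1)}$, and note that $r_n=o(h_n)$. Consider the closed dyadic subcubes $D$ of $Q$, including $Q$ itself, whose side $r$ is at least $r_n$. For each of them put
\[
m=\lceil (nr^d)^{1/(d+1)}\rceil,\qquad \sigma=r/m^2,
\]
and divide $D$ into $m^k$ equal \emph{cells}. For a cell $A$ and a height $y\in(0,r]$, the \emph{slab} consists of the observations with
\[
q_i\in A\quad\text{and}\quad 0<w_i-g(q_i)\le y.
\]
Let $H(A,g)$ be the supremum of the heights $y\in(0,r]$ at which at most half of the slab agrees with $g$. An empty slab counts as such. Define
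\[
\Gamma_n(g)=\max_D\ \frac{1}{\sigma m^k}\sum_{A\subset D}H(A,g).
\]
The estimator $\succeq_n$ is any preference whose score $\sup_{b\in Q\times W}\Gamma_n(\mu_n(\cdot;b))$ is within one of the infimum over all preferences.

\begin{theorem}\label{thm:noise}
Consider the statistical model under Assumption 1.
\begin{enumerate}
\item[(i)] If Bob's preference is regular, there is $C$ such that $\rho(\succeq,\succeq_n)\le Cn^{-1/(d+1)}$ with high probability, whatever Bob does in lapses. The bound depends on his preference only as in Theorem~\ref{thm:rate}.
\item[(ii)] There is $L$, depending only on $Q$, such that for every $\gamma>1/(d+1)$ and every sequence of estimators $\hat\succeq_n$,
\[
\liminf_{n\to\infty}\ \sup\ \Pr\big(\rho(\succeq,\hat\succeq_n)>n^{-\gamma}\big)\ge\tfrac12 .
\]
The supremum is over preferences with $L_I\le L$ for all $I$, and over the lapses and behavior in lapses that the model allows.
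\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:noise}. Part (ii) holds for any $\ep>0$, and even if Alice knows $f$.

\section{Application to consumer theory}\label{sec:app}

\subsection{Regular preferences.}\label{sec:regular}

Every preference with a concave utility is regular. Indeed, its expenditure function is jointly continuous, and is convex and strictly increasing in the utility level. Its difference quotients over a compact range of levels in $(u(0),\sup u)$ are thus bounded above and away from zero, uniformly on $Q$. Homothetic preferences are regular because $\mu$ is then linear in income.

A preference is also regular if its demand is single valued and Lipschitz in income, uniformly on compact sets of budgets. This includes all demand functions without inferior goods. By Shephard's lemma, $\mu(\cdot;b)$ solves $\nabla\mu=z(q,\mu)$, where $z$ is the demand for the first $k$ goods. Gronwall's inequality along a segment of $Q$ then gives Assumption 2.

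\subsection{Welfare bounds.}

Let $\mu_n^+$ and $\mu_n^-$ be the supremum and the infimum of $\mu'$ over $\RR_n$. These are the sharpest bounds on compensation that the data imply. The largest and smallest members of $\LL$ are $\pm c_d\dist_b(q_0,\cdot)$, so Theorem~\ref{thm:limit} gives their asymptotics.

\begin{corollary}\label{cor:bounds}
Under Assumptions 1 and 3, uniformly in $q\in Q$ and in probability,
\[
n^{1/(d+1)}\big(\mu^\pm_n(q;b)-\mu(q;b)\big)\ \longrightarrow\ \pm\,c_d\,\alpha(q)\dist_b(q_0,q).
\]
\end{corollary}

With two goods and $q>q_0$, the interval therefore has width asymptotic to
\[
\frac{2c_2\,\alpha(q)}{n^{1/3}}\int_{q_0}^{q}\frac1{\alpha(s)}\left(\frac{S(s)^2}{f(s,\mu(s;b))}\right)^{1/3}ds .
\]
The bounds are wide where substitution effects are strong and budgets are rare. In any dimension, the midpoint of the interval has error $o(h_n)$ in probability.

\subsection{Ranking bundles.}\label{sec:bundles}

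For convex rationalizations, Theorem~\ref{thm:rate} gives a quantitative form of the closed convergence studied by Mas-Colell (1978) and CEL.

\begin{corollary}\label{cor:bundles}
Suppose Assumptions 1 and 2 hold. Let $K\subset\R^d_{++}$ be a compact set of bundles, each of which is demanded at some prices in $Q$ and at no prices on the boundary of $Q$. There is $C$ such that, with high probability, for all convex ${\succeq'}\in\RR_n$ and all $x,y\in K$,
\[
x-Ch_n\one\succeq y\quad\Longrightarrow\quad x\succ' y .
\]
\end{corollary}

The proof is in Appendix~\ref{app:bundles}.

\section{Application to binary choice}\label{sec:binary}

We now return to the experiment of CEL. Bob faces $n$ pairs of bundles and picks a preferred bundle from each. The $2n$ bundles are drawn independently from a continuous, strictly positive density on $\R^d_{++}$, under which $u(x)$ has a continuous density. Let $\RR_n^{\mathrm{bin}}$ be the set of convex preferences that rank each chosen bundle weakly above the rejected one.

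\begin{theorem}\label{thm:binary}
Under Assumption 3, for every $\eta>0$, with high probability
\[
n^{-2/(d+3)-\eta}\ \le\ \sup_{\succeq'\in\RR^{\mathrm{bin}}_n}\rho(\succeq,\succeq')\ \le\ n^{-2/(d+3)+\eta}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:binary}. Since $2/(d+3)>1/(d+1)$ for all $d\ge2$, Theorems~\ref{thm:limit} and~\ref{thm:binary} rank the two experiments. The consumer, the loss and the class of convex preferences are the same in both, and the identified set is asymptotically smaller under binary choice. The reason is that a budget reveals a marginal rate of substitution, which must be integrated along a long chain. A binary choice links two distant parts of an indifference surface in one step.

\section{Concluding discussion}\label{sec:disc}

\subsection{On the lower bounds.}

Theorem~\ref{thm:limit} concerns the identified set, and so limits what Alice can infer with certainty. Theorem~\ref{thm:noise}(ii) limits every estimator, but it uses lapses in which Bob's choices are correlated. We do not determine the minimax rate of point estimation when there are no lapses, or when choices in lapses are independent. Likewise, the comparison in Section~\ref{sec:binary} is one between identified sets.

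\subsection{On the design of experiments.}

Our rates are for random designs. Alice may do better if she places the budgets herself, particularly if she can react to Bob's answers. The main inequality behind Theorem~\ref{thm:rate}, Lemma~\ref{lem:det}, is deterministic and applies to any design.

\subsection{On computation.}

We do not know $c_d$ in closed form. It is defined by a Poisson model that involves neither Bob nor the design, so it can be simulated once for each $d$. We make no claim that the estimator of Section~\ref{sec:estimator} can be computed efficiently.

\appendix

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

We work in the statistical model, of which the revealed preference model is the case without lapses. Throughout the appendices, $n$ is large, and $C,c$ are positive constants that do not depend on $n$ and may change from line to line.

Let $Q^+\subset\R^k_{++}$ be a closed cube with $Q$ in its interior, and let $\Lambda$ bound the ratios $p_j(q)/p_j(q')$ on $Q^+$. For every preference, $\mu(\cdot;b)$ is concave, $V(q,\mu(q;b))=V(b)$, and
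\[
\mu(q;b)\le\mu(q';b)\max_j\frac{p_j(q)}{p_j(q')}.
\]
Let $\G$ be the set of all functions $\mu'(\cdot;b)$, where $\succeq'$ is a preference and $b\in Q\times W$. On $Q^+$, the members of $\G$ take values in $[\min W/\Lambda,\Lambda\max W]$ and have a common Lipschitz constant. By the definition of $g=\mu'(\cdot;b)$,
\begin{equation}\label{eq:agree}
\text{if $x_i$ is $\succeq'$-optimal in $B(b_i)$ and $w_i\ge g(q_i)$, then $i$ agrees with $g$.}
\end{equation}

For $g=\mu'(\cdot;b)\in\G$ with $b=(q_0,w_0)$, define
\[
\phi_g(q)=\mu(q_0;q,g(q)).
\]
This is Bob's money-metric utility along an indifference surface of $\succeq'$. We have $\phi_g(q_0)=w_0$ and $g(q)=\mu(q;q_0,\phi_g(q))$, so regularity gives
\begin{equation}\label{eq:phig}
|g(q)-\mu(q;b)|\le C|\phi_g(q)-\phi_g(q_0)|.
\end{equation}
Since $B(q,w)\subset B(q',w(1+C|q-q'|))$, regularity also makes $\phi_g$ Lipschitz on $Q$, uniformly in $g$.

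Define $H^*(A,g)$ and $\Gamma^*_n(g)$ like $H(A,g)$ and $\Gamma_n(g)$, with ``agrees with $g$'' replaced by ``is correct.'' The proof rests on two lemmas.

\begin{lemma}\label{lem:det}
Suppose Bob's preference is regular. For all data, all $g\in\G$ and all $q,q'\in Q$,
\[
|\phi_g(q)-\phi_g(q')|\le C\big(1+\Gamma_n(g)+\Gamma_n^*(g)\big)\left(\frac{|q-q'|}{n}\right)^{1/(d+1)}+Cr_n .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_g$ and $M=1+\Gamma_n(g)+\Gamma^*_n(g)$. Fix a dyadic cube $D$ of side $r\ge r_n$. Its cells have side $\Delta=r/m=m\sigma$, and $\Delta\le(r/n)^{1/(d+1)}$.

\emph{Step 1: the curvature of $g$.} For a cell $A$ with center $a$, let
\[
\omega_A=\sum_{j=1}^k\big[2g(a)-g(a+3k\Delta e_j)-g(a-3k\Delta e_j)\big],
\]
where $e_j$ are the unit vectors. Let $\bar g$ be an affine function that supports $g$ at $a$. The function $\bar g-g$ is convex and nonnegative, and its values at the $2k$ points $a\pm3k\Delta e_j$ add up to $\omega_A$. The convex hull of these points contains the cube of radius $3\Delta$ around $a$. Hence
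\begin{equation}\label{eq:omega}
0\le\bar g(q)-g(q)\le\omega_A\qquad\text{if }|q-a|_\infty\le3\Delta .
\end{equation}
Along a line of $m$ cells in direction $e_j$, the sum of the $j$th terms telescopes. It leaves at most $6k$ differences of $g$, each of size at most $C\Delta$. There are $m^{k-1}$ such lines, so
\begin{equation}\label{eq:sumomega}
\sum_A\omega_A\le Cm^{k-1}\Delta=C\sigma m^k .
\end{equation}

\emph{Step 2: adjacent cells.} Let $y_A=\max\{H(A,g),H^*(A,g)\}$ and $\phi_A=\min_A\phi$. We claim that, if $A'$ is adjacent to $A$,
\begin{equation}\label{eq:cell}
\phi_A\le\phi_{A'}+C(y_A+\omega_A).
\end{equation}
If $y_A=r$, this holds because $\phi$ is Lipschitz. Otherwise, at each height in $(y_A,r]$, more than half of the slab agrees with $g$ and more than half is correct. So there is a correct observation $i$ that agrees with $g$ and has $q_i\in A$ and $0<w_i-g(q_i)\le y_A$.

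Take $q\in A'$, and reflect it through $q_i$ to get $\tilde q=2q_i-q$. Both $q$ and $\tilde q$ are in the range of \eqref{eq:omega}. Using $p(q_i)\cdot x_i=w_i$, then agreement at $\tilde q$, and then \eqref{eq:omega},
\begin{align*}
p(q)\cdot x_i=2w_i-p(\tilde q)\cdot x_i&\le 2g(q_i)+2y_A-g(\tilde q)\\
&\le 2\bar g(q_i)-\bar g(\tilde q)+2y_A+\omega_A\\
&=\bar g(q)+2y_A+\omega_A\ \le\ g(q)+2y_A+2\omega_A .
\end{align*}
Thus the budget $(q,g(q)+2y_A+2\omega_A)$ affords $x_i$. Since $x_i$ is optimal for Bob at $b_i$ and $w_i>g(q_i)$,
\[
\phi(q_i)\le\mu(q_0;b_i)\le\mu\big(q_0;q,\,g(q)+2y_A+2\omega_A\big)\le\phi(q)+C(y_A+\omega_A).
\]
This proves \eqref{eq:cell}.

\emph{Step 3: mean oscillation.} Pass from one cell to another by changing one coordinate at a time, and bound each change by the total variation of $\phi_A$ along that line of cells. This gives
\[
m^{-2k}\sum_{A,A'}|\phi_A-\phi_{A'}|\le m^{1-k}\sum_{A,A'\text{ adjacent}}|\phi_A-\phi_{A'}| .
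\]
By \eqref{eq:cell}, \eqref{eq:sumomega} and the definition of $M$, the right side is at most $CMm\sigma=CM\Delta$. Also $|\phi-\phi_A|\le C\Delta$ on $A$. So, if $\bar\phi_D$ is the mean of $\phi$ on $D$, the mean of $|\phi-\bar\phi_D|$ on $D$ is at most $CM(r/n)^{1/(d+1)}$.

\emph{Step 4: summing over scales.} By Step 3, the means of $\phi$ on $D$ and on a dyadic child of $D$ differ by at most $CM(r/n)^{1/(d+1)}$. Given $q\in D$, sum this geometric series along nested cubes that contain $q$, down to a cube of side between $r_n$ and $2r_n$. On that cube use the Lipschitz bound. We get
\[
|\phi(q)-\bar\phi_D|\le CM(r/n)^{1/(d+1)}+Cr_n .
\]
If $|q-q'|_\infty\ge r_n$, then $q$ and $q'$ lie in two intersecting dyadic cubes of side between $|q-q'|_\infty$ and $2|q-q'|_\infty$, and the lemma follows. For closer points it follows from the Lipschitz bound.
\end{proof}

\begin{lemma}\label{lem:prob}
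Under Assumption 1, $\sup_{g\in\G}\Gamma^*_n(g)\le C$ with probability at least $1-\exp(-n^c)$.
\end{lemma}

\begin{proof}
We use Bronshtein's (1976) theorem. It states that a set of concave functions on $[0,1]^k$ with a common bound and a common Lipschitz constant can be covered by $\exp(C\eta^{-k/2})$ balls of radius $\eta\le1$ in the supremum norm.

Fix $D$. Subtract from each $g\in\G$ its value at a corner of $D$, and rescale arguments and values by $1/r$. Apply the theorem with $\eta$ a small multiple of $m^{-2}$, and round the corner value to a grid of mesh proportional to $\sigma$. We obtain a family of at most $C\sigma^{-1}\exp(Cm^k)$ continuous functions $g_0$ such that each $g\in\G$ satisfies $g_0\le g\le g_0+\sigma$ on $D$ for one of them.

Suppose $\sum_AH^*(A,g)>(T+2)\sigma m^k$, where $T$ is a constant to be chosen. For each $A$, pick a height $y_A>H^*(A,g)-\sigma$ at which at most half of the slab is correct. Let $j_A=\lfloor y_A/\sigma\rfloor$, so that $J=\sum_Aj_A\ge Tm^k$. Define two sets of budgets,
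\begin{align*}
O_1&=\textstyle\bigcup_A\{(q,w):q\in A,\ \sigma<w-g_0(q)\le j_A\sigma\},\\
O_2&=\textstyle\bigcup_A\{(q,w):q\in A,\ 0<w-g_0(q)\le (j_A+2)\sigma\}.
\end{align*}
The union of the slabs lies between $O_1$ and $O_2$, and almost surely no $q_i$ lies in two cells. So the number of correct observations in $O_1$ is at most the number of lapses in $O_2$.

We bound the probability of this event for fixed $g_0$ and $(j_A)$. Let $\pi_1$ and $\pi_2$ be the probabilities of $O_1$ and $O_2\setminus O_1$. A band of height $\sigma$ over one cell has volume $r^d/m^{d+1}$, which is of order $1/n$. All the bands lie in a fixed compact set, on which $f$ is bounded above and away from zero. Hence $n\pi_1\ge c(J-m^k)$ and $n\pi_2\le Cm^k$.

Let $Y_i=1$ if $i$ is a correct observation in $O_1$, $Y_i=-1$ if it is a lapse in $O_2$, and $Y_i=0$ otherwise. With $e^s=\sqrt{(1-\ep)/\ep}>1$,
\begin{align*}
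\E e^{-sY_i}&\le1-(1-\ep)(1-e^{-s})\pi_1+\ep(e^s-1)(\pi_1+\pi_2)\\
&\le1-\big(1-2\sqrt{\ep(1-\ep)}\big)\pi_1+C\pi_2 .
\end{align*}
Therefore $\Pr(\sum_iY_i\le0)\le\exp(-cJ+Cm^k)$. The sum of $e^{-cJ}$ over all vectors of nonnegative integers $(j_A)$ with $J\ge Tm^k$ is at most $e^{-cTm^k/2}(1-e^{-c/2})^{-m^k}$. For $T$ large, the union bound over $g_0$ and $(j_A)$ is thus at most $C\sigma^{-1}\exp(-m^k)$.

Finally, $\sigma^{-1}\le Cn$, there are at most $Cn$ cubes $D$, and $m\ge(nr_n^d)^{1/(d+1)}$ is at least a positive power of $n$. A union bound over $D$ completes the proof.
\end{proof}

We now prove the theorem. Let ${\succeq'}\in\RR_n$ and $g=\mu'(\cdot;b)$. Every observation is correct, and by \eqref{eq:agree} every observation in a slab agrees with $g$. So $\Gamma_n(g)=\Gamma_n^*(g)$. On the event of Lemma~\ref{lem:prob}, Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:holder}
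|\phi_g(q)-\phi_g(q')|\le Ch_n|q-q'|^{1/(d+1)}+Cr_n ,
\end{equation}
for all ${\succeq'}\in\RR_n$ and $b\in Q\times W$ at once. The theorem follows from \eqref{eq:phig}.

\section{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

We first study a homogeneous model. Let $\Pi$ be a Poisson process of unit intensity on $\R^k\times\R$, whose last coordinate we call time. A \emph{Poisson chain} is a sequence $(z_1,\tau_1),\dots,(z_m,\tau_m)$ of $m\ge1$ distinct points of $\Pi$ with
\[
\tau_{j+1}-\tau_j\ge\tfrac12|z_{j+1}-z_j|^2 .
\]
Let $T(z,\tau;z')$ be the infimum of $\tau_m-\tau$ over chains with $\tau_1\ge\tau$, $|z_1-z|\le1$ and $|z_m-z'|\le1$. Its law depends only on $\ell=|z-z'|$. We write $T(\ell)$ for a variable with this law, and define
\begin{equation}\label{eq:cd}
c_d=\inf_{\ell>0}\frac{\E T(\ell)+2}{\ell}.
\end{equation}

\begin{lemma}\label{lem:fpp}
We have $0<c_d<\infty$. Moreover, as $\ell\to\infty$:
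\begin{enumerate}
\item[(a)] $T(\ell)/\ell\to c_d$ in probability.
\item[(b)] For all $R,\eta>0$, with probability tending to one, every chain with both ends in $[-R\ell,R\ell]^{k+1}$ satisfies $\tau_m-\tau_1\ge c_d|z_m-z_1|-\eta\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K$ so large that $\kappa=K^{-1}\int_{\R^k} e^{|\xi|-K|\xi|^2/2}\,d\xi<1$. Sum the weight $\exp(\sum_j|z_{j+1}-z_j|-K\tau_m)$ over all chains with $|z_1|\le1$ and $\tau_1\ge0$. By the Mecke formula for the expected number of tuples of Poisson points, this sum has expectation $C\sum_{j\ge0}\kappa^j<\infty$. So only finitely many such chains end before a given time, and the infimum defining $T$ is attained when finite. Markov's inequality also gives
\begin{equation}\label{eq:positive}
\Pr\big(T(\ell)\le\ell/(2K)\big)\le Ce^{-\ell/2}.
\end{equation}

A chain that ends within distance one of $z'$ can be followed by any chain that starts within distance one of $z'$ at least two units of time later. The arrival time of the first chain is a stopping time. By the strong Markov property, $T(\ell+\ell')+2$ is stochastically dominated by the sum of independent copies of $T(\ell)+2$ and $T(\ell')+2$.

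For $\ell\le1$, $T(\ell)$ is at most the waiting time for a point in the ball of radius $1/2$ around the midpoint, which is exponential. Hence $c_d<\infty$. By a Chernoff bound,
\begin{equation}\label{eq:tail}
\Pr\big(T(\ell')>C\ell\big)\le e^{-c\ell}\qquad(\ell'\le\ell,\ \ell\ge1).
\end{equation}
Cut $\ell$ into blocks of a length that nearly attains \eqref{eq:cd}, plus a bounded remainder. The law of large numbers in $L^1$ shows that $\E(T(\ell)/\ell-c_d)^+\to0$. Since $\E T(\ell)\ge c_d\ell-2$, it follows that $T(\ell)/\ell\to c_d$ in $L^1$. This proves (a), and \eqref{eq:positive} gives $c_d>0$.

For (b), fix a small $\theta>0$. Consider the grid of mesh $\theta\ell$ in space and time, inside a box slightly larger than the given one. It has a bounded number of points. With probability tending to one, the following two statements hold for all grid times $\tau$.
\begin{itemize}
\item $T(z,\tau;z')\ge c_d|z-z'|-\theta\ell$ for all grid points $z,z'$. This follows from (a).
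\item $T(z,\tau;z')\le C\theta\ell$ whenever $z,z'$ are grid points or integer points of the box with $|z-z'|\le2\sqrt k\,\theta\ell$. This follows from \eqref{eq:tail} and a union bound over polynomially many triples.
\end{itemize}
Take a chain as in (b). Pick a grid point $z$ nearest to $z_1$, and a grid time between $\tau_1-(C+2)\theta\ell$ and $\tau_1-(C+1)\theta\ell$. The second statement provides a chain from there to an integer point nearest to $z_1$. It arrives within distance $1+\sqrt k$ of $z_1$, at least $\theta\ell$ before $\tau_1$, so it can be followed by the given chain. In the same way, extend the given chain at its other end to a grid point $z'$ nearest to $z_m$. The first statement now gives $c_d|z-z'|\le\tau_m-\tau_1+C'\theta\ell$, with $C'$ independent of $\theta$. Choosing $\theta$ small proves (b).
\end{proof}

We return to the theorem. For ${\succeq'}\in\RR_n$ and $g=\mu'(\cdot;b)$, let $\psi'=(\phi_g-w_0)/h_n$. By \eqref{eq:holder}, with high probability all these functions satisfy
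\begin{equation}\label{eq:equi}
\psi'(q_0)=0,\qquad|\psi'(q)-\psi'(q')|\le C|q-q'|^{1/(d+1)}+o(1).
\end{equation}
Since $g(q)=e(q,w_0+h_n\psi'(q))$, we have $(g-\mu(\cdot;b))/(h_n\alpha)=\psi'+o(1)$ uniformly. It is therefore enough to show that the set of functions $\psi'$ converges to $\LL$.

Index budgets by $(q,t)$, where $w=e(q,t)$. In these coordinates the density of budgets is $f(q,e(q,t))\partial_te(q,t)$. Call $s=(t-w_0)/h_n$ the \emph{height} of the budget. Say that one budget \emph{links to} another if the second affords the bundle that Bob demands at the first. A \emph{revealed chain} is a sequence of distinct sampled budgets, each linking to the next.

By Shephard's lemma, the bundle demanded at $(q,t)$ costs $e(q,t)+\nabla_qe(q,t)\cdot\xi$ at prices $q+\xi$. By Taylor's formula, $(q,t)$ links to $(q+\xi,t')$ if and only if
\begin{equation}\label{eq:link}
\tilde\alpha\,(t'-t)\ge\tfrac12\,\xi^\top\tilde S\xi .
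\end{equation}
Here $\tilde S$ is an average of $-\nabla^2_qe(\cdot,t)$ between $q$ and $q+\xi$, and $\tilde\alpha$ is an average of $\partial_te(q+\xi,\cdot)$ between $t$ and $t'$. So height never falls along a link, and a link between bounded heights moves prices by $O(\sqrt{h_n})$.

\emph{Step 1: local comparison.} Fix a small $\eta>0$. We claim that each $\bar q\in Q$ has an open ball $U$ around it with the following properties, in which $C$ depends only on $d$.
\begin{enumerate}
\item[(L)] For all $R,\eta'>0$, with high probability every revealed chain with prices in $U$ and heights in $[-R,R]$, from $(q,s)$ to $(q',s')$, satisfies
\[
s'-s\ge(1-C\eta)\,c_d\|q'-q\|_{\bar q}-\eta'.
\]
\item[(U)] If $\bar q$ is interior, there is a smaller ball $U'$ around $\bar q$ such that the following holds for all fixed $q,q'\in U'$, $s\in\R$ and $\eta'>0$. With high probability, some revealed chain starts at prices $q+o(1)$ and height at least $s$, and ends at prices $q'+o(1)$ and height at most $s+(1+C\eta)c_d\|q'-q\|_{\bar q}+\eta'$.
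\end{enumerate}
Let $P=S(\bar q)/\alpha(\bar q)$, and let $\bar f$ be the density of $(q,t)$ at $(\bar q,w_0)$. Take $U$ so small that, for prices in $U\cap Q$, bounded heights and large $n$, the matrix $\tilde S/\tilde\alpha$ lies between $(1-\eta)P$ and $(1+\eta)P$, and the density lies between $(1-\eta)\bar f$ and $(1+\eta)\bar f$. We also require $\|\cdot\|_q$ to be within a factor $1\pm\eta$ of $\|\cdot\|_{\bar q}$ on $U\cap Q$.

By Poissonization and thinning, the sample in this region can be coupled with homogeneous Poisson processes of intensities $(1\mp2\eta)n\bar f$ so that, with high probability, it contains the first and is contained in the second. For (L), use the second process and the matrix $P_\eta=(1-\eta)P$. For (U), use the first and $P_\eta=(1+\eta)P$. The map
\[
z=\lambda P_\eta^{1/2}(q-\bar q),\qquad\tau=\lambda^2(t-w_0)
\]
turns the inequality $t'-t\ge\frac12\xi^\top P_\eta\xi$ into the condition for a Poisson chain. It makes the intensity equal to one for
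\[
\lambda=(1+O(\eta))\big(n\bar f/\sqrt{\det P}\big)^{1/(d+1)} .
\]
Bounded prices and heights correspond to $z$ and $\tau$ of order $\lambda$. A passage time $c_d|z'-z|$ corresponds to a height gain of
\[
\frac{c_d|P_\eta^{1/2}(q'-q)|}{\lambda h_n}=(1+O(\eta))\,c_d\|q'-q\|_{\bar q},
\]
by \eqref{eq:norm}. So Lemma~\ref{lem:fpp}(b), with $\ell=\lambda$, gives (L).

For (U), take $U\subset Q$. Lemma~\ref{lem:fpp}(a) provides a Poisson chain with the required ends, and we must check that it stays in the image of $U$. Its steps have length $O(\sqrt\lambda)$. If it left, Lemma~\ref{lem:fpp}(b), applied up to the first exit, would bound its duration below by $c\lambda$, with $c$ depending on $U$. This is impossible when $U'$ and $\eta'$ are small.

\emph{Step 2: all chains are costly.} We claim that, for all $R,\eta>0$, with high probability every revealed chain with heights in $[-R,R]$, from $(q,s)$ to $(q',s')$, satisfies
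\begin{equation}\label{eq:global}
s'-s\ge c_d\dist_b(q,q')-\eta .
\end{equation}
Apply Step 1 with a parameter $\eta_1$, and cover $Q$ by finitely many of the balls $U$. Choose $\delta>0$ so that every ball of radius $2\delta$ centered in $Q$ lies in one of them. Cut the chain each time its prices have moved by at least $\delta$ since the last cut. Links are short, so each piece lies in one $U$.

By (L) with $\eta'$ small, every piece but the last gains height at least $c\delta$. So there are at most $1+CR/\delta$ pieces. The cut points define a polygonal path in $Q$. Adding (L) over the pieces gives
\[
s'-s\ge(1-C\eta_1)c_d\dist_b(q,q')-(1+CR/\delta)\eta'.
\]
Taking $\eta_1$ small, and then $\eta'$ small, proves \eqref{eq:global}.

\emph{Step 3: every $\psi'$ is close to $\LL$.} Say that a sampled budget $(q_i,s_i)$ is \emph{above} $\psi'$ if $s_i\ge\psi'(q_i)$, that is, if $w_i\ge g(q_i)$. By \eqref{eq:agree}, this property passes along revealed chains. Apply (U) for all $s$ in a fine finite grid that covers the range of the functions $\psi'$, and use \eqref{eq:equi} at both ends of the chain. For fixed $q,q'\in U'$, with high probability all $\psi'$ satisfy
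\[
\psi'(q')-\psi'(q)\le(1+C\eta)\,c_d\|q'-q\|_{\bar q}+C\eta' .
\]
Any two interior points of $Q$ are joined by an almost shortest polygonal path in the interior. Subdivide it so that each segment lies in one $U'$, and add up these inequalities. Do this for all pairs in a fine finite net of interior points, and use \eqref{eq:equi} again. We find that, for every $\eta>0$, with high probability all $\psi'$ satisfy
\[
\psi'(q')-\psi'(q)\le c_d\dist_b(q,q')+\eta\qquad(q,q'\in Q).
\]
The function $\psi(q)=\min_{q'}[\psi'(q')+c_d\dist_b(q,q')]$ is then within $\eta$ of $\psi'$. So $\psi-\psi(q_0)$ belongs to $\LL$ and is within $2\eta$ of $\psi'$.

\emph{Step 4: every member of $\LL$ is close to some $\psi'$.} Since $\LL$ is compact, it suffices to treat one $\psi\in\LL$. Fix $\eta>0$ and a finite net $F\subset Q$. Add to the data the budget $b$ and, for each $q\in F$, the two budgets $b_q^\pm$ with prices $q$ and heights $\psi(q)\pm\eta$, together with Bob's demands at them. Give $b_q^+$, $b$ and $b_q^-$ the signs $+1$, $0$ and $-1$.

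With high probability, no sequence of links leads from an added budget to an added budget of lower sign. Otherwise the sign would drop between two consecutive added budgets in the sequence, with prices $q$ and $q'$, say. The height gained between them would be at most
\[
\psi(q')-\psi(q)-\eta\le c_d\dist_b(q,q')-\eta .
\]
The budgets between them, if any, form a revealed chain with bounded heights, and the first and last links are short. So this contradicts \eqref{eq:global} with $\eta/2$, or, if there are none, the fact that height never falls.

List all the budgets in three groups. First come those reachable by zero or more links from some $b_q^+$. Next come the remaining ones reachable from $b$, and then all the others. The three signs fall in the three groups, in that order. Within each group, list the budgets by decreasing true utility. If $i$ precedes $j$, then
\[
p_j\cdot x_i>w_j,\qquad\text{where }p_j=p(q_j).
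\]
Across groups this holds by construction. Within a group it holds because $x_i\succeq x_j$, $x_i\ne x_j$, and $x_j$ is the only optimum in $B(b_j)$.

We now use Afriat's construction. Set $U_1=0$ and $\lambda_1=1$. For $j>1$, choose $U_j$ below all the numbers $U_i$ and $U_i+\lambda_i(p_i\cdot x_j-w_i)$ with $i<j$. Then choose $\lambda_j>0$ so large that $U_i\le U_j+\lambda_j(p_j\cdot x_i-w_j)$ for all $i<j$. The concave utility
\[
u'(x)=\min_j\,[U_j+\lambda_j(p_j\cdot x-w_j)]
\]
rationalizes all the observations, and $V'(b_j)=U_j$. In particular $V'(b_q^+)>V'(b)>V'(b_q^-)$, which means that $|\psi'(q)-\psi(q)|<\eta$ for $q\in F$. If $F$ is fine enough, \eqref{eq:equi} gives $|\psi'-\psi|\le2\eta$ on $Q$. This completes the proof, including the claim about concave utilities.

\section{Proof of Theorem~\ref{thm:noise}}\label{app:noise}

\emph{Part (i).} Work on the event of Lemma~\ref{lem:prob}, which depends only on the budgets and the lapse indicators. For Bob's own functions $g=\mu(\cdot;b)$, every correct observation in a slab agrees with $g$, by \eqref{eq:agree}. So $\Gamma_n(g)\le\Gamma^*_n(g)\le C$. The score of $\succeq_n$ is therefore at most $C+1$. Lemma~\ref{lem:det} and \eqref{eq:phig}, applied to each $\mu_n(\cdot;b)$, give the result.

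\emph{Part (ii).} Let $\succeq$ be the Cobb--Douglas preference with $u(x)=\prod_jx_j^{1/d}$. Its indirect utility is $w/\pi(q)$, where $\pi(q)=d\prod_{j\le k}q_j^{1/d}$. We index budgets by $(q,\tau)$, with $\tau=\log(w/\pi(q))$. The plan is to build a random preference that is far from $\succeq$ but has the same demand outside a few thin walls.

Fix $\gamma'\in(1/(d+1),\gamma)$, and in this proof let $\sigma=n^{-\gamma'}$. Fix an integer $m$ with $n(n\sigma^{d+1})^m\to0$, and then $\eta\in(0,1/2)$ with $2^{k+1}m\eta\le\ep^m$.

\emph{Step 1: the walls.} Let $\varphi\ge0$ be smooth and supported in $(-1,1)^k$, with integer translates that add up to one. Let $\zeta_{j\nu}$, for $j\ge0$ and $\nu\in\mathbf Z^k$, be independent and uniform on $[0,1/2]$. Writing $q_1,\dots,q_k$ for the coordinates of $q$ in this step and the next, set
\[
\zeta_j(q,\tau)=\sum_\nu\zeta_{j\nu}\,\varphi\big((q_2/\sigma,\dots,q_k/\sigma,\tau/\sigma^2)-\nu\big).
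\]
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\beta(q,\tau)=\beta_1(q)\beta_2(\tau)$ be a smooth cutoff with compact support in $Q^+\times\R$. We take $\beta_1=1$ near $Q$, and $\beta_2=1$ near the range of $\tau$ on $Q\times W$. For a small constant $\theta>0$, define
\[
\Psi(q,\tau)=\theta\sigma^2\beta(q,\tau)\sum_{j\ge0}\chi\!\left(\frac{q_1/\sigma-j-\zeta_j(q,\tau)}{\eta}\right).
\]
A budget in the support of $\beta$ lies \emph{in a wall} if the argument of some term belongs to $[0,1]$. This can happen only for $j=\lfloor q_1/\sigma\rfloor$. At each point one translate of $\varphi$ is at least $2^{-k}$, so $\zeta_j(q,\tau)$ has a density bounded by $2^{k+1}$. Hence a given budget lies in a wall with probability at most $2^{k+1}\eta$. Outside the walls, $\nabla_q\Psi=0$ for $q\in Q$.

The sum over $j$ equals $q_1/\sigma+O(1)$, and locally at most one of its terms varies. So a derivative of $\Psi$ of order $i$ in $q$ and $l$ in $\tau$, with $1\le i+l\le2$, is at most $C\theta\sigma^{2-i-2l}$ in size. Here $C$ does not depend on $n$, $\theta$ or $\zeta$.

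\emph{Step 2: the random preference.} Let $\tilde V(q,w)=\tau+\Psi(q,\tau)$. For small $\theta$ we have $|\partial_\tau\Psi|\le1/2$, so the equation $\tilde V=t$ defines a function $\tau(q,t)$. Implicit differentiation gives $\nabla_q\tau=O(\theta\sigma)$ and $\nabla_q^2\tau=O(\theta)$, and both vanish outside $Q^+$. The Hessian of $\pi$ is negative definite, uniformly on $Q^+$. So for small $\theta$, the function $\tilde e(q,t)=\pi(q)e^{\tau(q,t)}$ is concave in $q$.

Define $\tilde u(x)=\exp\inf_q\tilde V(q,p(q)\cdot x)$, with $\tilde u(0)=0$. This function is nondecreasing and lies within a bounded factor of $u$. It satisfies $r^{1/2}\tilde u(x)\le\tilde u(rx)\le r^{3/2}\tilde u(x)$ for $r\ge1$. It is therefore continuous and monotone, and represents a preference $\tilde\succeq$.

Write the tangent plane to $\tilde e(\cdot,t)$ at $q$ as $q'\mapsto p(q')\cdot x$. It lies above a positive function, so $x\in X$ and $\tilde u(x)=e^t$. On the other hand $\tilde u\le e^t$ on $B(q,\tilde e(q,t))$. Thus $\exp\tilde V$ is the indirect utility of $\tilde\succeq$, and $x$ is a demanded bundle. Where $\nabla_q\Psi=0$ we have $\nabla_q\tau=0$, and $x$ is the Cobb--Douglas demand.

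The elasticity of $\tilde\mu$ with respect to income is at most $3$. So both $\succeq$ and $\tilde\succeq$ satisfy Assumption 2 with $L_I\le L=3\Lambda$. For $b=(q',w)\in Q\times W$ and $q\in Q$,
\[
\log\tilde\mu(q;b)-\log\mu(q;b)=\theta\sigma(q_1'-q_1)+O(\sigma^2).
\]
Hence $\rho(\succeq,\tilde\succeq)\ge c\sigma>2n^{-\gamma}$ for every realization of $\zeta$.

\emph{Step 3: hiding the walls.} Draw the budgets independently of $\zeta$. Join two sampled budgets in the support of $\beta$ if their prices differ by at most $2\sigma$ in each coordinate and their values of $\tau$ differ by at most $2\sigma^2$. The expected number of connected sets of $m+1$ budgets is $O(n(n\sigma^{d+1})^m)=o(1)$. So with high probability every connected component has at most $m$ members.

Condition on such budgets. The events that a component meets a wall depend on disjoint sets of the $\zeta_{j\nu}$, so they are independent. Each has probability at most $2^{k+1}m\eta\le\ep^m$. If lapses are independent with probability $\ep$, a component consists entirely of lapses with probability at least $\ep^m$. We can therefore couple $\zeta$ with such lapses, component by component, so that every budget in a wall is a lapse.

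Consider two subjects. The first has preference $\succeq$, and in lapses chooses the demand of $\tilde\succeq$ found in Step 2. The second has preference $\tilde\succeq$ and always chooses that demand. Under the coupling, they produce identical data with high probability. No estimate is within $n^{-\gamma}$ of both preferences, so the two failure probabilities add up to at least $1-o(1)$. The second is an average over $\zeta$ of failure probabilities for fixed preferences. This proves (ii).

\section{Proof of Corollary~\ref{cor:bundles}}\label{app:bundles}

For $x\in K$, let $b_x=(q_x,w_x)$ be a budget with $q_x\in Q$ at which $x$ is demanded. Apply Theorem~\ref{thm:rate}, with constant $C_1$, to an interval $W$ that has all the $w_x$ well inside it. The function $p(q)\cdot x-\mu(q;b_x)$ is nonnegative, and it vanishes only at prices at which $x$ is demanded. It is continuous in $(q,x)$. So it is at least some $c>0$ for all $x\in K$ and all $q$ on the boundary of $Q$.

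Let $b_x^-=(q_x,w_x-C_2h_n)$. The inverse of $w\mapsto\mu(q;q_x,w)$ is $w\mapsto\mu(q_x;q,w)$, which is Lipschitz by regularity. So for $C_2$ large,
\[
\mu'(q;b_x^-)\le\mu(q;b_x^-)+C_1h_n<\mu(q;b_x)\qquad(q\in Q).
\]
The convex function $q\mapsto p(q)\cdot x-\mu'(q;b_x^-)$ is thus positive on $Q$ and exceeds $c$ on its boundary. At $q_x$ it equals $C_2h_n<c$. By convexity it is positive on all of $\R^k_{++}$.

The set $\{u'\ge V'(b_x^-)\}$ is closed, convex and closed upward in $X$. Any bundle outside it is strictly separated from it by a strictly positive price vector. Hence $u'(x)\ge V'(b_x^-)$.

Now suppose $x-Ch_n\one\succeq y$, with $C>C_1+C_2$. Then $\mu(q_x;b_y)\le w_x-Ch_n$, and so $\mu'(q_x;b_y)<w_x-C_2h_n$. Therefore $u'(y)\le V'(b_y)<V'(b_x^-)\le u'(x)$.

\section{Proof of Theorem~\ref{thm:binary}}\label{app:binary}

Normalize $u(t\one)=t$, and write bundles as $s+y\one$ with $s\in\one^\perp\cong\R^k$. The indifference surface of level $t>0$ is the graph $y=F(s,t)$ of a $C^2$ function, with $\partial_tF>0$ and $\nabla^2_sF$ positive definite. We use $(s,t)$ as coordinates on $\R^d_{++}$. In them the sampling density is continuous and positive.

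\emph{Upper bound.} Let $I$ be a compact interval in $(0,\infty)$ with $V(Q\times W)$ in its interior. Let $Z\subset\R^k$ be a cube that contains the projections of all the sets $B(q,w)$ with $q\in Q$ and $w\le\Lambda\max W$.

Take ${\succeq'}\in\RR^{\mathrm{bin}}_n$ and $b\in Q\times W$, and let $t^*=V(b)$. The set $U'=\{u'\ge V'(b)\}$ is the epigraph of a convex function $G$ of $s$. By monotonicity, $G$ is $1$-Lipschitz for the supremum norm of $\R^d$. Let $\psi(s)$ be the point of $I$ nearest to $u(s+G(s)\one)$. Then $\psi$ is Lipschitz on any cube, with a constant independent of $\succeq'$ and $b$. For $t$ interior to $I$, the bundle $(s,t)$ belongs to $U'$ if and only if $t\ge\psi(s)$.

The set $U'$ meets $B(b)$, and Bob's demand at $b$ is not interior to $U'$. So
\begin{equation}\label{eq:anchor}
\min_Z\psi\le t^*\le\max_Z\psi .
\end{equation}

\begin{lemma}\label{lem:expand}
Fix a cube $Z'\subset\R^k$, a constant $C_0$, and exponents $0\le\gamma<1$ and $\gamma/2<\gamma'<(1+k\gamma/2)/(k+2)$. With high probability, every such $\psi$ that is $C_0n^{-\gamma/2}$-Lipschitz on $Z'$ varies by at most $n^{-\gamma'}$ on $Z'$.
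\end{lemma}

\begin{proof}
Let $\delta=n^{-\gamma'}/\log^2n$. Divide $Z'$ into $N$ equal cells, with $N$ of order $(\delta n^{\gamma/2})^{-k}$, on each of which $\psi$ varies by at most $\delta$. Call the intervals $(j\delta,(j+1)\delta)$ contained in $I$ \emph{layers}. The product of a cell and a layer has probability at least $c\delta/N$. By the choice of $\gamma'$, $n\delta^2/N$ exceeds a positive power of $n$.

With high probability the following holds for every ordered pair of adjacent layers. If $S$ and $S'$ are sets of cells with $|S'|\ge N/2$ and $N-|S'|<2|S|$, then some sampled pair has one bundle over $S$ in the first layer and the other over $S'$ in the second. Indeed, for $|S|=j\ge1$ there are at most $(N+1)^{3j}$ choices of $S$ and $S'$. Each fails with probability at most $\exp(-cjn\delta^2/N)$. Both $N$ and the number of layers are at most $n$.

Let $P_j$ be the set of cells on which $\max\psi\ge j\delta$. Suppose that $P_j$ and the complement $P_{j-3}^c$ are nonempty. Bundles over $P_j$ in the layer $((j-2)\delta,(j-1)\delta)$ lie outside $U'$. Bundles over $P^c_{j-3}$ in the layer $((j-3)\delta,(j-2)\delta)$ lie inside $U'$. Bob strictly prefers the former to the latter. Since $\succeq'$ rationalizes his choices, no sampled pair joins these two sets. It follows that
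\begin{align*}
|P_{j-3}|&\ge2|P_j|&&\text{if }|P_{j-3}|\le N/2,\\
|P_j^c|&\ge2|P_{j-3}^c|&&\text{if }|P_j|\ge N/2 .
\end{align*}
Starting from the highest nonempty $P_j$, we therefore reach the set of all cells in $O(\log N)$ steps. So $\psi$ varies by $O(\delta\log n)\le n^{-\gamma'}$.
\end{proof}

Suppose now that $\psi$ varies by at most $\Delta=o(1)$ on a cube $Z'\supset Z$. By \eqref{eq:anchor}, $|\psi-t^*|\le\Delta$ there, so $\psi$ takes values in the interior of $I$. The function
\[
E(s)=G(s)-F(s,t^*)=F(s,\psi(s))-F(s,t^*)
\]
satisfies $|E|\le C\Delta$ on $Z'$, and $E+C|s|^2$ is convex there. Let $s$ lie in a fixed cube $Z''$ interior to $Z'$. Comparing $E(s)$ with the values of $E$ at distance $\sqrt\Delta$ from $s$ shows that the subgradients of $E$ at $s$ have norm at most $C\sqrt\Delta$. Since $F$ is $C^2$ and $\partial_tF>0$, $\psi$ is then $C\sqrt\Delta$-Lipschitz on $Z''$.

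Alternate this observation with Lemma~\ref{lem:expand} on a fixed finite sequence of nested cubes that ends with $Z$, starting from $\gamma=0$. The map $\gamma\mapsto(1+k\gamma/2)/(k+2)$ is an increasing contraction with fixed point $2/(d+3)$. So for every $\gamma<2/(d+3)$, with high probability, $|G-F(\cdot,t^*)|\le Cn^{-\gamma}$ on $Z$ for all $\succeq'$ and $b$. For $q\in Q$, the cost-minimizing bundles of both preferences project into $Z$. Hence $\mu'(q;b)$ and $\mu(q;b)$ are the minima over $s\in Z$ of $p(q)\cdot(s+G(s)\one)$ and of $p(q)\cdot(s+F(s,t^*)\one)$. They differ by at most $Cn^{-\gamma}$.

\emph{Lower bound.} Fix $b=(q_0,w_0)\in Q\times W$ and $q\in Q$ with $q\ne q_0$. Let $(s^*,t^*)$ be the bundle demanded at $(q,\mu(q;b))$. It lies outside $B(b)$. Let $\chi\ge0$ be a smooth function supported in the unit ball of $\R^{k+1}$, with $\chi(0)=1$. For small $\theta$ and $\Delta$, set
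\[
F'(s,t)=F(s,t)-\theta\Delta\,\chi\!\left(\frac{s-s^*}{\sqrt\Delta},\frac{t-t^*}{\Delta}\right).
\]
This changes $\nabla^2_sF$ and $\partial_tF$ by $O(\theta)$, and $\nabla_sF$ by $O(\sqrt\Delta)$. So the graphs of $F'(\cdot,t)$ are the indifference surfaces of a convex preference $\succeq'$. The change takes place outside $B(b)$, so $V'(b)=t^*$ and $\mu'(q;b)\le\mu(q;b)-\theta\Delta$.

The two preferences can rank a pair differently only if one bundle has $|s-s^*|\le\sqrt\Delta$ and both have $|t-t^*|\le\Delta$. Such a pair is drawn with probability at most $C\Delta^{k/2+2}=C\Delta^{(d+3)/2}$. With $\Delta=n^{-2/(d+3)-\eta/2}$, with high probability no such pair is sampled. Then ${\succeq'}\in\RR_n^{\mathrm{bin}}$ and $\rho(\succeq,\succeq')\ge\theta\Delta\ge n^{-2/(d+3)-\eta}$.

\section*{References}
{\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Afriat, S. N. (1967): ``The Construction of Utility Functions from Expenditure Data,'' \emph{International Economic Review}, 8, 67--77.

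Balcan, M.-F., A. Daniely, R. Mehta, R. Urner, and V. V. Vazirani (2014): ``Learning Economic Parameters from Revealed Preferences,'' arXiv:1407.7937.

Beigman, E. and R. Vohra (2006): ``Learning from Revealed Preference,'' \emph{Proceedings of the 7th ACM Conference on Electronic Commerce}.

Blundell, R., M. Browning, and I. Crawford (2003): ``Nonparametric Engel Curves and Revealed Preference,'' \emph{Econometrica}, 71, 205--240.

Bronshtein, E. M. (1976): ``$\varepsilon$-Entropy of Convex Sets and Functions,'' \emph{Siberian Mathematical Journal}, 17, 393--398.

Calder, J. and C. K. Smart (2020): ``The Limit Shape of Convex Hull Peeling,'' \emph{Duke Mathematical Journal}, 169, 2079--2124.

Campanato, S. (1963): ``Propriet\`a di H\"olderianit\`a di Alcune Classi di Funzioni,'' \emph{Annali della Scuola Normale Superiore di Pisa}, 17, 175--188.

Chambers, C. P., F. Echenique, and N. S. Lambert (2021): ``Recovering Preferences from Finite Data,'' \emph{Econometrica}, 89, 1633--1664. arXiv:1909.05457.

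Chambers, C. P., F. Echenique, and N. S. Lambert (2023): ``Recovering Utility,'' arXiv:2301.11492.

Crawford, I. and L. Tian (2026): ``The Empirical Content of Revealed Preference in High Dimensions,'' arXiv:2605.29361.

Debreu, G. (1972): ``Smooth Preferences,'' \emph{Econometrica}, 40, 603--615.

Deuschel, J.-D. and O. Zeitouni (1995): ``Limiting Curves for I.I.D. Records,'' \emph{Annals of Probability}, 23, 852--878.

Hammersley, J. M. (1974): ``Postulates for Subadditive Processes,'' \emph{Annals of Probability}, 2, 652--680.

Hammersley, J. M. and D. J. A. Welsh (1965): ``First-Passage Percolation, Subadditive Processes, Stochastic Networks, and Generalized Renewal Theory,'' in \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 61--110.

Hausman, J. A. and W. K. Newey (1995): ``Nonparametric Estimation of Exact Consumers Surplus and Deadweight Loss,'' \emph{Econometrica}, 63, 1445--1476.

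Houthakker, H. S. (1950): ``Revealed Preference and the Utility Function,'' \emph{Economica}, 17, 159--174.

Knoblauch, V. (1992): ``A Tight Upper Bound on the Money Metric Utility Function,'' \emph{American Economic Review}, 82, 660--663.

K\"ubler, F., R. Malhotra, and H. Polemarchakis (2021): ``Exact Inference from Finite Market Data,'' arXiv:2107.07294.

Mas-Colell, A. (1977): ``The Recoverability of Consumers' Preferences from Market Demand Behavior,'' \emph{Econometrica}, 45, 1409--1430.

Mas-Colell, A. (1978): ``On Revealed Preference Analysis,'' \emph{Review of Economic Studies}, 45, 121--131.

Massart, P. and \'E. N\'ed\'elec (2006): ``Risk Bounds for Statistical Learning,'' \emph{Annals of Statistics}, 34, 2326--2366.

Quah, J. K.-H. and R. Tang (2026): ``Revealed Convex Preference,'' arXiv:2610.34771.

Samuelson, P. A. (1948): ``Consumption Theory in Terms of Revealed Preference,'' \emph{Economica}, 15, 243--253.

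Ugarte, C. (2022): ``Preference Recoverability from Inconsistent Choices,'' working paper.

Varian, H. R. (1982): ``The Nonparametric Approach to Demand Analysis,'' \emph{Econometrica}, 50, 945--973.
\par}

\end{document}
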